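# Inductor-free Chua's circuits with a single operational amplifier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two inductor-free chaotic circuits are presented, each with one op-amp and three capacitors. The first also contains a passive diode pair. It realizes Chua's equations exactly, up to a linear change of variables, with element values given in closed form. The best earlier exact realization known to us uses two active elements. The second circuit has no diode: it consists of the op-amp, three grounded capacitors and five resistors. For this circuit we exhibit an explicit Shilnikov homoclinic orbit. We also prove that it has a strange attractor with a positive Lyapunov exponent for a non-null set of element values. Within the standard circuit model, neither the number of amplifiers nor the number of capacitors can be reduced. All results are analytical, and no simulation or experiment is reported.

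## 1 Introduction

Chua's circuit [1, 2] is the standard laboratory source of chaos, and much effort has gone into building it from few and convenient parts. The inductor is the part one most wants to remove. Removing it has normally cost an additional amplifier.

Morgül [3] replaced the LC tank by a Wien bridge. Banerjee [4] used a single amplifier biquad together with a two-op-amp Chua's diode. His circuit has three op-amps, three capacitors and eleven resistors, and it was shown numerically and experimentally to emulate the classical one. Bao et al. [5] simplified this design to two op-amps. The equations of these circuits differ from the classical equations. Exact realizations with one current feedback amplifier and one op-amp were given in [6]. In all these designs, one active element replaces the inductor and at least one more forms the nonlinear resistor.

Chaos has also been reported in oscillators that are not exact copies of Chua's circuit. Examples are an RC ladder with nonlinear feedback [7], op-amp oscillators with added diodes or FETs [8, 9], and a modified Wien bridge with op-amp saturation as its nonlinearity [10]. We claim no priority for the use of saturation. Classical synthesis [11] shows that one active element can realize general driving-point functions, but it generally uses extra capacitors.

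This paper shows that one ordinary op-amp and three capacitors suffice, in two ways.

- **Circuit I** realizes the classical equations exactly, including inductor loss (Theorem 1). It adapts the bridged-T of the Deliyannis biquad [12] used in [4], and the diode limiter of [1]. One amplifier supplies both the resonance and the negative resistance.
- **Circuit II** has amplifier saturation as its only nonlinearity. It belongs to the same class of odd, continuous, three-region piecewise-linear systems, but it does not have the classical parameters. Its chaos is proved without computer assistance (Theorems 3 and 5).

Section 2 introduces and models the circuits. Section 3 analyzes the dynamics of Circuit II. Section 4 gives element values, and Section 5 concludes.

## 2 Proposed circuits and their mathematical modeling

The op-amp draws no input current and has infinite gain. Its output $V_0$, at node O, is limited to $\pm E$. Thus $V_+=V_-$ when $|V_0|<E$, and $V_0=\pm E$ when $\pm(V_+-V_-)>0$. We write $\operatorname{sat}x=\frac12(|x+1|-|x-1|)$.

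### 2.1 Circuit I: exact realization of Chua's equations

The target system is

$$\dot x=\alpha[y-h(x)],\qquad \dot y=x-y+z,\qquad \dot z=-\beta y-\gamma z, \tag{1}$$

where $h(x)=m_1x+(m_0-m_1)\operatorname{sat}x$. A lossless inductor corresponds to $\gamma=0$.

Table 1 specifies the circuit. The limiter is a resistor $R_6$ in series with two antiparallel diodes, modeled as ideal with threshold voltage $B_p$.

**Table 1.** Circuit I. Node X is the non-inverting input and node N is the inverting input.

| Element | Nodes | Element | Nodes |
|---|---|---|---|
| $C_X$ | X–ground | $R_2$ | T–N |
| limiter | X–ground | $R_3$ | O–T |
| $C$ | M–N | a second $R_3$ | O–X |
| a second $C$ | M–T | $R_4$ | N–ground |
| $R$ | X–M | $R_5$ | T–ground |
| $R_1$ | M–ground | | |

With the capacitor voltages held fixed, $V_+$ is fixed and $V_-$ increases with $V_0$. The instantaneous feedback is therefore negative, and the state determines $V_0$ uniquely.

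Choose a reference resistance $R_*$. Measure time in units of $R_*C$, voltage in units of $B_p$, and capacitance in units of $C$. Put $G=R_*/R$, $G_j=R_*/R_j$, and

$$S=G+G_1,\qquad P=S+G,\qquad B=G_3+G_5,\qquad g=G_1+G_4+G_5 .$$

In the linear range of the op-amp, $V_N=V_X=x$. Let $v=V_M-x$ and $w=V_T-x$, so that the capacitor voltages are $x$, $v$ and $v-w$. Kirchhoff's current law at N and at M gives

$$\dot v=G_4x-G_2w,\qquad \dot w=Sv-2G_2w+(G_1+2G_4)x. \tag{2}$$

The current balance for the set of nodes $\{\mathrm{M,N,T}\}$ is $G_3(V_0-V_T)=Sv+G_5w+gx$. Hence

$$V_0=x+(Sv+Bw+gx)/G_3. \tag{3}$$

At node X we have $C_X\dot x=Gv+G_3(V_0-x)-G_6(x-\operatorname{sat}x)$, which by (3) becomes

$$C_X\dot x=Pv+Bw+gx-G_6(x-\operatorname{sat}x). \tag{4}$$

**Theorem 1.** *Let $\alpha,\beta>0$, $0\le\gamma<\sqrt\beta$, $m_0<0$ and $m_1>m_0$. Set*

$$G_2=\frac{1+\gamma}{2},\qquad S=\frac{2(\beta+\gamma)}{1+\gamma},$$

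*and choose $B>\max\{1/|m_0|,\ 2\gamma S/(S-2\gamma)\}$. For $G_1>0$, set $G=S-G_1$, $P=S+G$ and*

$$G_4=\frac{G_1(PG_2+\gamma B)}{B(S-2\gamma)-\gamma P},\qquad \Gamma=PG_4+B(G_1+2G_4), \tag{5}$$

$$G_5=|m_0|\Gamma-G_1-G_4,\quad G_3=B-G_5,\quad G_6=(m_1-m_0)\Gamma,\quad C_X=\Gamma/\alpha .$$

*For all sufficiently small $G_1$, these element values are positive. While the op-amp is unsaturated, the circuit obeys (1) after an invertible linear change of variables. On any given bounded set of states of (1), the op-amp is unsaturated if $E/B_p$ is large enough.*

*Proof.* We have $S-2\gamma=2(\beta-\gamma^2)/(1+\gamma)>0$. Since $P<2S$, the denominator in (5) is at least $B(S-2\gamma)-2\gamma S>0$. So $G_4$ and $\Gamma$ are positive and $O(G_1)$. Since $\Gamma>B(G_1+G_4)$ and $B|m_0|>1$, we get $G_5>0$. Also $G_5=O(G_1)$, so $G$ and $G_3$ are positive for small $G_1$.

Put $\xi_0=-z/\beta$ and $\xi_1=y-\gamma\xi_0$. The last two equations of (1) are equivalent to

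$$\dot\xi_0=\xi_1,\qquad \dot\xi_1=x-2G_2\xi_1-G_2S\xi_0. \tag{6}$$

Define

$$v=G_4\xi_1-G_1G_2\xi_0,\qquad w=(G_1+2G_4)\xi_1+SG_4\xi_0 . \tag{7}$$

The determinant of this map is $SG_4^2+G_1G_2(G_1+2G_4)>0$. Differentiating (7) and using (6) gives (2). Moreover,

$$Pv+Bw=\Gamma\xi_1+(BSG_4-PG_1G_2)\xi_0 .$$

The choice of $G_4$ in (5) makes the last coefficient equal to $\gamma\Gamma$, so $Pv+Bw=\Gamma y$. Since $g=-m_0\Gamma$, equation (4) becomes

$$\dot x=\alpha[\,y-m_0x-(m_1-m_0)(x-\operatorname{sat}x)\,]=\alpha[y-h(x)].$$

Finally, (3) is a linear function of $(x,y,z)$, so it is bounded on bounded sets. ∎

Every bounded orbit, attractor and Lyapunov exponent of (1) is therefore reproduced exactly. This includes the double scroll, and the chaotic sets established with computer assistance in [2, 13].

### 2.2 Circuit II: a realization without diodes

**Table 2.** Circuit II. Node 1 is the non-inverting input and node N is the inverting input.

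| Element | Nodes | Element | Nodes |
|---|---|---|---|
| $R_a$ | O–1 | $R_c$ | O–N |
| $C_1$ | 1–ground | $R_d$ | N–3 |
| $R_b$ | 1–2 | $R_e$ | 3–ground |
| $C_2$ | 2–ground | $C_3$ | 3–ground |

Define

$$K=1+\frac{R_c}{R_d},\quad k_1=\frac1{R_aC_1},\quad k_2=\frac1{R_bC_1},\quad k_3=\frac1{R_bC_2},\quad k_4=\frac1{(R_c+R_d)C_3},\quad k_5=\frac1{R_eC_3}.$$

Any $K>1$ and positive $k_j$ can be obtained with positive elements.

Put $u=[KV_1-(K-1)V_3]/E$. Then $V_+-V_-=(Eu-V_0)/K$, so $V_0=E\operatorname{sat}u$. The state equations are

$$\begin{aligned}
\dot V_1&=k_1(V_0-V_1)+k_2(V_2-V_1),\\
\dot V_2&=k_3(V_1-V_2),\\
\dot V_3&=k_4(V_0-V_3)-k_5V_3 .
\end{aligned} \tag{8}$$

The next theorem prescribes the eigenvalues in the saturated and linear regions independently. Its proof uses the classical splitting of a partial fraction expansion by the signs of the residues [11].

**Theorem 2.** *Let $d(s)=\prod_{j=1}^3(s+\lambda_j)=s^3+d_2s^2+d_1s+d_0$, with $0<\lambda_1<\lambda_2<\lambda_3$. Let $p(s)=s^3+p_2s^2+p_1s+p_0$ be negative for all $s\le0$. Put $r_j=|p(-\lambda_j)/d'(-\lambda_j)|$ and*

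$$K=\frac{r_1}{\lambda_1}+\frac{r_3}{\lambda_3},\qquad k_1=\frac{r_1+r_3}{K},\qquad k_2=\frac{(k_1-\lambda_1)(\lambda_3-k_1)}{k_1},$$

$$k_3=\frac{\lambda_1\lambda_3}{k_1},\qquad k_4=\frac{r_2}{K-1},\qquad k_5=\lambda_2-k_4. \tag{9}$$

*Then $K>1$ and all $k_j>0$. System (8) is linearly equivalent to the following system, in which $X_1=u$:*

$$\begin{aligned}
\dot X_1&=X_2-d_2u+(d_2-p_2)\operatorname{sat}u,\\
\dot X_2&=X_3-d_1u+(d_1-p_1)\operatorname{sat}u,\\
\dot X_3&=-d_0u+(d_0-p_0)\operatorname{sat}u .
\end{aligned} \tag{10}$$

*Its characteristic polynomial is $p$ for $|u|<1$ and $d$ for $|u|>1$.*

*Proof.* The signs of $d'(-\lambda_j)$ are $+,-,+$, so

$$1-\frac{p(s)}{d(s)}=\frac{r_1}{s+\lambda_1}-\frac{r_2}{s+\lambda_2}+\frac{r_3}{s+\lambda_3}. \tag{11}$$

At $s=0$ the left side exceeds 1. Hence $K-1>r_2/\lambda_2$, which gives $K>1$ and $k_4,k_5>0$. The number $k_1$ is a weighted harmonic mean of $\lambda_1$ and $\lambda_3$, so $k_1,k_2,k_3>0$.

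In (8), the transfer function from $\operatorname{sat}u$ to $u$ is

$$\frac{Kk_1(s+k_3)}{s^2+(k_1+k_2+k_3)s+k_1k_3}-\frac{(K-1)k_4}{s+k_4+k_5}.$$

By (9), $k_1+k_2+k_3=\lambda_1+\lambda_3$ and $k_1k_3=\lambda_1\lambda_3$, so this function equals (11). System (10) has the same transfer function. All three residues are nonzero, so both realizations are minimal, and hence they are similar. The characteristic polynomials can be read from (10). ∎

### 2.3 Minimality

Consider autonomous circuits made of ideal op-amps, linear capacitors, resistors, diodes and dc supplies. Assume that the capacitor voltages obey a locally Lipschitz differential equation, which excludes hysteresis. Three standard facts show that the counts above are optimal in this class.

1. **One op-amp is necessary.** Without it, the total co-content $\Phi$ of the resistive elements satisfies $\dot\Phi=-\sum_j C_j\dot v_j^{\,2}$, where the $v_j$ are the capacitor voltages [14]. Bounded orbits then approach the set of equilibria.
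2. **Three capacitors are necessary.** With fewer, the flow is at most planar, and the Poincaré–Bendixson theorem excludes chaos.
3. **An exact one-op-amp realization needs an additional nonlinear element.** If saturation is the only nonlinearity, the saturated circuit is a linear RC network with a dc source, so its eigenvalues are real. At the double scroll parameters, (1) has a complex pair in every region [1].

## 3 Analytical studies: homoclinic orbit, return map and Lyapunov exponents

We now study Circuit II with

$$d(s)=(s+1)(s+2)(s+3),\qquad p(s)=(s-\kappa)(s-\mu)(s-\bar\mu),\qquad \mu=-\sigma+i\omega,$$

where $\kappa,\sigma,\omega>0$. Theorem 2 realizes every such choice.

Let $\Sigma$ be the plane $u=1$. Put $\eta=u-1$, $a=X_2-p_2$, $b=X_3-p_1$ and $c=-p_0=\kappa|\mu|^2$. For $u\ge1$, system (10) reads

$$\dot\eta=a-d_2\eta,\qquad \dot a=b-d_1\eta,\qquad \dot b=c-d_0\eta. \tag{12}$$

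For $|u|\le1$ the same equations hold with $p_j$ in place of $d_j$.

To a point of $\Sigma$ attach the polynomial $q(s)=as^2+bs+c$. Starting from that point, the Laplace transform of $\eta$ is $q/(sd)$ for the saturated equations and $q/(sp)$ for the linear ones. If a saturated passage ends at time $T$, its exit data are

$$a^+=\dot\eta(T),\qquad b^+=\ddot\eta(T)+6\dot\eta(T), \tag{13}$$

where the derivatives are those of the solution of (12).

In the linear region, $u=\rho e^{\kappa t}+\operatorname{Re}(\zeta e^{\mu t})$. The pair $(\rho,\zeta)\in\mathbb R\times\mathbb C$ is a linear coordinate system for the state. On $\Sigma$,

$$\rho+\operatorname{Re}\zeta=1,\qquad a=\kappa\rho+\operatorname{Re}(\mu\zeta),\qquad b=p_2a+\kappa^2\rho+\operatorname{Re}(\mu^2\zeta). \tag{14}$$

Taking the residue of $q/(sp)$ at $\kappa$ gives

$$\rho=\frac{q(\kappa)}{\kappa|\kappa-\mu|^2}. \tag{15}$$

### 3.1 An explicit homoclinic orbit

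We use Shilnikov's theorem [15, 16]. Suppose a saddle-focus with eigenvalues $\kappa$ and $-\sigma\pm i\omega$, where $0<\sigma<\kappa$, has a homoclinic orbit. Then every neighborhood of that orbit contains suspended horseshoes, each of which persists under small perturbations.

The theorem applies to a piecewise-linear field when the orbit crosses the switching planes transversally, since the passage map along the orbit is then smooth. This use of it goes back to [17, 2].

**Theorem 3.** *For $p(s)=(s-1)\left(s^2+\frac{13}{81}s+\frac{14}{81}\right)$, Circuit II has a Shilnikov homoclinic orbit. Consequently it has horseshoes, and positive topological entropy, on an open set of element values.*

*Proof.* Here $\kappa=1$ and $\sigma=13/162<\kappa$. The unstable separatrix $u=e^t$ reaches $\Sigma$ at $t=0$ with $\rho=1$ and $\zeta=0$. By (14), $q(s)=s^2+\frac{13}{81}s+\frac{14}{81}$ there.

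Inverting $q/(sd)$ and writing $Z=e^{-t}$, we obtain

$$\eta=\frac{7-123Z+468Z^2-352Z^3}{243}=\frac{(1-Z)(4Z-1)(88Z-7)}{243}.$$

The op-amp is therefore saturated until $T=\ln4$. By (13),

$$a^+=-\frac{15}{324},\qquad b^+=-\frac{41}{324},\qquad c=\frac{56}{324}.$$

These numbers sum to zero, so (15) gives $\rho^+=0$. The orbit re-enters the linear region on the stable plane of the origin.

It remains to check that the orbit stays in that region. On the stable plane, $L=(\dot u+\sigma u)^2+\omega^2u^2$ satisfies $\dot L=-2\sigma L$. At re-entry, $u=1$ and $-2\sigma<\dot u=a^+<0$, so $L<|\mu|^2$. At any later extremum of $u$ we have $L=|\mu|^2u^2$, and hence $|u|<1$. Thus the orbit remains in $|u|<1$ and tends to the origin.

Both crossings of $\Sigma$ are transversal, so Shilnikov's theorem applies. ∎

### 3.2 The return map

A horseshoe need not attract, so we next construct an attractor. In the regime considered, $u$ rises slowly to saturation. The saturation resets $u$ and excites a damped oscillation. What remains of this oscillation then shifts the time of the next reset.

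For a large integer $n$, an amplitude $A>0$ and a phase $\varphi$, set

$$\tau_0=(2n+1)\pi+\varphi,\qquad \varepsilon=\frac{\ln(9/5)}{\tau_0},\qquad \nu=\frac1{\tau_0}\ln\frac{16}{45A\varepsilon^2}, \tag{16}$$

and choose $\kappa=\varepsilon^2$ and $\mu=\varepsilon(i-\nu)$. On $\Sigma$, use the coordinate $W\in\mathbb C$ defined by $\zeta=-\frac54\varepsilon^2W$.

**Theorem 4.** *Fix $D>0$ and compact ranges for $A>0$ and $\varphi$. For large $n$, every orbit starting on $\Sigma$ with $|W|\le D$ returns to $\Sigma$ in the upward direction. The first return map is an embedding and satisfies*

$$\Pi_n(W)=A\,e^{i(\varphi+\operatorname{Im}W)}+O\!\left(\frac{\ln^2n}{n}\right) \tag{17}$$

*in the $C^3$ norm with respect to $(W,A,\varphi)$. The ratio of its Jacobian determinants at any two points of the disc tends uniformly to 1.*

*Proof.* Put $\delta=(\ln n)/n$. Then $\varepsilon\asymp1/n$, $\nu\asymp\delta$ and $\delta^2=o(\varepsilon)$.

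*Saturated passage.* We have $p_2=\varepsilon(2\nu-\varepsilon)$, so (14) gives

$$a=\varepsilon^2\left[1+\tfrac54\varepsilon\operatorname{Im}W+O(\delta^2)\right],\qquad b/a=O(\delta^2),\qquad c/a=O(\delta^2).$$

Equations (12) are linear and homogeneous in $(\eta,a,b,c)$. For the data $(a,b,c)=(1,0,0)$, their solution is

$$\eta=\tfrac12Z(1-Z)(3Z-1),\qquad Z=e^{-t}.$$

It is positive between its simple zeros at $t=0$ and $t=\ln3$, and (13) gives the exit data $(-\frac19,-\frac49)$. By the implicit function theorem, the actual passage has

$$T=\ln3+O(\delta^2),\qquad a^+=a\left[-\tfrac19+O(\delta^2)\right],\qquad b^+=a\left[-\tfrac49+O(\delta^2)\right].$$

Formula (15) now gives

$$\rho^+=\frac{a^++b^+/\varepsilon^2+1+\nu^2}{1+(\varepsilon+\nu)^2}=\tfrac59(1-\varepsilon\operatorname{Im}W)+O(\delta^2). \tag{18}$$

From (14), $\operatorname{Re}\zeta^+=1-\rho^+=\frac49+O(\delta)$ and $\operatorname{Im}\zeta^+=O(\delta)$. In particular,

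$$\rho^++|\zeta^+|=1+O(\delta^2).$$

*Linear passage.* In the slow time $\tau=\varepsilon(t-T)$,

$$u(\tau)=\rho^+e^{\varepsilon\tau}+\operatorname{Re}\left(\zeta^+e^{(i-\nu)\tau}\right).$$

The lower rail is never reached, because $u>-|\zeta^+|>-1$. We show that $u<1$ for $0<\tau\le\tau_0-M$, where $M=D+1$.

On $[0,1]$ we have $u''=-\frac49\cos\tau+O(\delta)<0$, while $u(0)=1$ and $u'(0)=a^+/\varepsilon<0$. So $u<1$ on $(0,1]$.

For larger $\tau$, use the convex upper bound $U(\tau)=\rho^+e^{\varepsilon\tau}+|\zeta^+|e^{-\nu\tau}$. By (16),

$$e^{\varepsilon\tau_0}=\tfrac95,\qquad \tfrac49e^{-\nu\tau_0}=\tfrac54A\varepsilon^2. \tag{19}$$

Therefore, for large $n$,

$$U(1)=1+\tfrac59\varepsilon-\tfrac49\nu+O(\delta^2)<1,$$

$$U(\tau_0-M)=1-\varepsilon(M+\operatorname{Im}W)+O(\delta^2)<1.$$

Convexity gives $u\le U<1$ between these two times.

*Return.* Write $\tau=\tau_0+\xi$ with $|\xi|\le M$. Equations (18) and (19) give

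$$\frac{u-1}{\varepsilon}=\xi-\operatorname{Im}W+O(\delta^2/\varepsilon), \tag{20}$$

and the $\xi$-derivative of the left side is $1+O(\varepsilon)$. So there is exactly one crossing in this interval. It is transversal and occurs at $\xi=\operatorname{Im}W+O(\delta^2/\varepsilon)$. At that time,

$$\zeta=\zeta^+e^{(i-\nu)(\tau_0+\xi)}=-\tfrac54\varepsilon^2Ae^{i(\varphi+\xi)}[1+O(\delta)].$$

Since $\delta^2/\varepsilon=O(\ln^2n/n)$, this proves (17) in the uniform norm.

*Derivatives.* Write the formulas above in terms of the real variables $\operatorname{Re}W$, $\operatorname{Im}W$, $A$, $\varphi$ and $\xi$. The formulas for the exit data, for $u$ and for $\zeta$ extend holomorphically to a fixed complex neighborhood of the ranges of these variables.

On this neighborhood we still have $|\varepsilon|\asymp1/n$ and $|\nu|=O(\delta)$. The identities (19) and $e^{\pm i\tau_0}=-e^{\pm i\varphi}$ remain exact. Hence (18) and (20) hold there with the same error bounds. Rouché's theorem continues the root $\xi$ holomorphically, and Cauchy's inequalities give (17) in $C^3$.

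*Jacobian.* The map is injective by uniqueness of backward orbits. Liouville's formula, applied to the two passages, gives

$$\det D\Pi_n=\frac{a}{a'}\,e^{-6T-(2\nu-\varepsilon)(\tau_0+\xi)}=3^{-6}e^{-(2\nu-\varepsilon)\tau_0}[1+o(1)].$$

Here $a'=\varepsilon^2[1+o(1)]$ is the value of $\dot u$ at the return. The leading factor is nonzero and independent of $W$, which proves the remaining claims. ∎

In the coordinates $W=Ae^{\ell+i\theta}$, the limiting map is

$$(\theta,\ell)\longmapsto(\varphi+Ae^{\ell}\sin\theta,\ 0). \tag{21}$$

So for large $n$, the annulus $\mathcal A=\{|\ell|\le1\}$ is mapped into its own interior, and the circuit approximately iterates the sine map.

### 3.3 Strange attractors

We use the theorem of Wang and Young [18, 19]. See [20] for a formulation in terms of sequences of maps, and for the related mechanism of shear-induced chaos.

Let $T_{A,n}$ be embeddings of $S^1\times[-1,1]$ into its interior. Assume that they converge to $(F_A(\theta,\ell),0)$ in $C^3$, jointly in the point and the parameter $A$. Assume also that, for each map, the ratio of Jacobian determinants at any two points is bounded by a constant independent of $A$ and $n$. Put $f_A=F_A(\cdot,0)$, and suppose that the following hold at some $A_*$.

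- **(a)** The map $f_{A_*}$ has negative Schwarzian derivative and nondegenerate critical points. All its periodic orbits are repelling, and the forward orbits of its critical values stay away from the critical set.
- **(b)** Each critical value of $f_A$ moves, at $A_*$, with a velocity different from that of the point which keeps its itinerary.
- **(c)** $\partial_\ell F_{A_*}(\theta,0)\ne0$ at each critical point.

Then, for every large $n$, there is a set of values of $A$ of positive Lebesgue measure with the following properties. The map $T_{A,n}$ has an ergodic Sinai–Ruelle–Bowen (SRB) measure, and Lebesgue almost every point of the annulus has a positive Lyapunov exponent.

**Theorem 5.** *Take $\varphi=0$ in (16). For every sufficiently large $n$, there is a set of $A\in[3,4]$ of positive Lebesgue measure for which Circuit II has a strange attractor. More precisely, the return map on the trapping annulus $\mathcal A$ has an SRB measure, and almost every orbit starting in $\mathcal A$ has a positive Lyapunov exponent. The set of element values for which Circuit II has such an attractor is not a null set.*

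*Proof.* Theorem 4, with $D=4e$, supplies the convergence, the embedding property and the Jacobian bound. Passing to $(\theta,\ell)$ changes the Jacobian by the factor $|W|^2/|\Pi_n(W)|^2$, which is bounded above and below.

By (21), $f_A(\theta)=A\sin\theta$. Take $A_*=\pi$.

(a) The Schwarzian derivative is $-1-\frac32\tan^2\theta<0$. The critical points $\pm\pi/2$ are nondegenerate, and their orbits are

$$\pm\pi/2\mapsto\pm\pi\mapsto0\mapsto0 .$$

The fixed point $0$ has multiplier $\pi>1$. By Singer's theorem [21] on $[-\pi,\pi]$, a non-repelling periodic orbit would attract a critical point or an endpoint. All of these land on $0$, so there is no such orbit.

(b) For every $A$ we have $f_A(\pm\pi)=f_A(0)=0$. The points keeping the itineraries of the critical values therefore stay at $\pm\pi$. The critical values $\pm A$ move with velocity $\pm1$.

(c) At $\theta=\pm\pi/2$, we have $\partial_\ell F_\pi=\pm\pi\neq0$.

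The Wang–Young theorem now applies. For fixed $n$ the return times are bounded, so the exponent is also positive for the flow.

For the last assertion, note that $A$ changes only $\sigma$. By transversality, the return map depends analytically on the other five parameters $(\lambda_1,\lambda_2,\lambda_3,\kappa,\omega)$. Choose a neighborhood $\mathcal U_n$ of their values on which the family of return maps changes by less than $1/n$ in $C^3$ and the Jacobian bound at most doubles.

For large $n$, every family from $\mathcal U_n$ has a positive measure set of chaotic parameters. Otherwise a sequence of exceptions would contradict the Wang–Young theorem. By Fubini's theorem, the chaotic set is not null in the six eigenvalue parameters.

These six parameters are simple roots of polynomials determined smoothly by $(K,k_1,\dots,k_5)$, so (9) is a local diffeomorphism. The map from element values to $(K,k_1,\dots,k_5)$ is a submersion. Hence the chaotic set is not null in the element values either. ∎

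These oscillations have large amplitude. In every cycle the output reaches $E$, and at $\tau=\pi$ it has fallen to $E[\frac19+o(1)]$. By symmetry, a mirror-image attractor exists near the lower rail.

## 4 Design examples

The following values are calculated from Theorems 1 and 2 and then rounded. The time unit is 1 ms.

**Circuit I.** Take the double scroll parameters $\alpha=9$, $\beta=100/7$, $\gamma=0$, $m_0=-1/7$ and $m_1=2/7$. Choose $B=10$ and $G_1=1$, which gives $G_4=393/4000$ and $\Gamma\approx17.481$. With $R_*=100$ kΩ, $C=10$ nF and $C_X=19.42$ nF, the resistors in kΩ are:

| $R$ | $R_1$ | $R_2$ | $R_3$ | $R_4$ | $R_5$ | $R_6$ |
|---|---|---|---|---|---|---|
| 3.627 | 100 | 200 | 11.63 | 1018 | 71.48 | 13.35 |

By (3) and (7), the output voltage is $V_0\approx B_p(1.29x+1.72y-0.11z)$. For $B_p=0.6$ V, its magnitude is below 4 V throughout the box $|x|\le3$, $|y|\le1$, $|z|\le5$. Ordinary supply voltages therefore suffice on this box.

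**Circuit II.** For the homoclinic orbit of Theorem 3, $(r_1,r_2,r_3)=(82,936,1408)/81$. Then (9) gives

$$K=\tfrac{1654}{243},\quad k_1=\tfrac{2235}{827},\quad k_3=\tfrac{827}{745},\quad k_2=4-k_1-k_3,\quad k_4=\tfrac{2808}{1411},\quad k_5=\tfrac{14}{1411}.$$

With $C_1=C_3=100$ nF and $C_2=16.881$ nF, the resistors in kΩ are:

| $R_a$ | $R_b$ | $R_c$ | $R_d$ | $R_e$ |
|---|---|---|---|---|
| 3.7002 | 53.364 | 4.2867 | 0.73825 | 1007.9 |

Theorem 3 concerns the exact values and a neighborhood of them, whose size has not been estimated. It asserts horseshoes at these values. The attractors of Theorem 5 occur at the values obtained by substituting (16) into (9).

## 5 Conclusion

An inductor-free Chua's circuit needs only one op-amp, compared with three in [4] and two active elements in [5, 6]. Circuit I reaches this minimum with three capacitors, eight resistors and a diode pair, and it obeys the classical equations exactly. Circuit II shows that the diodes can be omitted if the goal is chaos itself. It has nine elements in all, an explicit Shilnikov orbit, and strange attractors for a non-null set of element values.

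The results assume ideal op-amp and diode models, and neither circuit has been built. Theorem 5 is asymptotic and gives no explicit threshold for $n$. In its regime, the chaotic variation of the cycle length is of relative order $1/n$, and tight tolerances should be expected. Circuit II also has two stable saturated equilibria, at $u=\pm(1-p_0/d_0)$, so it must be started in the basin of a chaotic attractor. Circuit I is therefore the natural candidate for a practical double scroll generator.
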